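\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
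\DeclareMathOperator{\Ann}{Ann}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[The homogeneous Arveson--Douglas theorem by integration by parts]
{The homogeneous Arveson--Douglas theorem\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the homogeneous Arveson--Douglas theorem, recently
obtained by Bruce and Dor-On and by Ding, Fang and Tang. It covers every finite
multiplicity and yields the degreewise defect bound and the weak Schatten
estimate at the dimension of the support. The constant in the defect bound is
controlled by the Hilbert function.

The proof has three steps. First, we contract the Koszul complex of the submodule
at each point, up to terms of bounded degree, with estimates independent of the
point. Next, we integrate by parts in a Gaussian integral to write each element
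of the submodule as a superposition of reproducing kernels multiplied by
elements of bounded degree. Finally, we differentiate this formula. The only
results used from algebra are Hilbert's basis theorem and the Hilbert
polynomial, and no $\dbar$ equation is solved.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{The conjecture and the main theorem}
Arveson conjectured that the coordinate operators on a graded quotient of the
Drury--Arveson space commute with their adjoints modulo Schatten classes
\cite{Arveson2005}. Douglas proposed that the dimension of the support should
determine the exponent \cite{Douglas}. Two proofs appeared in November 2026
\cite{BruceDorOn,DFT}. The purpose of this paper is to give a direct and
elementary one.

Fix $m,r\ge1$. Put $R=\C[z_1,\ldots,z_m]$ and $R^r=R\otimes\C^r$. In the
Drury--Arveson space $H_m^2$ the monomials are orthogonal and
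$\|z^\alpha\|_{\DA}^2=\alpha!/|\alpha|!$. Let $H_n$ be the part of
$H_m^2\otimes\C^r$ of degree $n$, and let $Z_j$ be multiplication by $z_j$.
Given a homogeneous submodule $M\subset R^r$, write $\cM$ for its closure and put
\[
 M_n=M\cap H_n,\qquad Q=\cM^\perp,\qquad Q_n=H_n\ominus M_n,\qquad
 S_j=P_QZ_j|_Q,\qquad V_j=Z_j|_{\cM}.
\]
The part of $Z_j$ lost in the compression is $B_j=P_{\cM}Z_j|_Q$. Its blocks
$B_{j,n}:Q_n\to M_{n+1}$ define the defect square
\[
 A_n=\sum_{j=1}^mB_{j,n}^*B_{j,n}.
\]
Let $T=R^r/M$, and let $\delta$ be the Krull dimension of $R/\Ann T$, that is,
the dimension of the support of $T$. We write $\cS_p$ for the Schatten class,
and $\cS_{p,\infty}$ for the class of compact operators with singular values
$s_k=O(k^{-1/p})$. The following statement is that of \cite[Theorem~A]{DFT},
with the dependence of the constants made more precise.

\begin{mainthm}\label{thm:main}
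Let $M\subset R^r$ be a homogeneous submodule. There are constants $C_M$ and
$C_M'$, depending only on $m$, $r$ and the Hilbert function $n\mapsto\dim T_n$,
such that for all $n\ge0$ and $1\le i,j\le m$,
\begin{gather}
 0\le A_n\le\frac{C_M}{n+1}I_{Q_n},\label{eq:defect}\\
 \|[S_i^*,S_j]|_{Q_n}\|\le\frac{C_M'}{n+1}.\label{eq:commutator}
\end{gather}
If $\dim_\C T=\infty$, then
$[S_i^*,S_j]\in\cS_{\delta,\infty}\subset\bigcap_{p>\delta}\cS_p$, and the
column $B=(B_j)_{j=1}^m$ and the operators $[P_{\cM},Z_j]$ lie in
$\cS_{2\delta,\infty}$. If $\dim_\C T<\infty$, all these operators have finite
rank. In both cases
$[V_i^*,V_j]\in\cS_{m,\infty}\subset\bigcap_{p>m}\cS_p$.
\end{mainthm}

The whole difficulty lies in \eqref{eq:defect}. The other assertions follow from
it by a standard computation, given in Section~\ref{sec:operators}.

\subsection{Historical developments}
Arveson treated the full space \cite{Arveson1998} and monomial submodules
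\cite{Arveson2005}. Guo and K.~Wang \cite{GuoWang} settled principal homogeneous
submodules, and homogeneous ideals in at most three variables. Engli\v{s} and
Eschmeier \cite{EnglisEschmeier} settled the vanishing ideals of cones that are
smooth off the origin. Shalit \cite{Shalit} and Eschmeier \cite{Eschmeier}
recognized that one should estimate the derivative of an element of $M$ modulo
$M$. Further references can be found in the survey \cite{GuoYiWang}.

Ding, Fang and Tang \cite{DFT} obtain this estimate on projective space. They
choose a resolution by means of Quot schemes and uniform regularity, prove a
uniform local division theorem, and construct Hermitian metrics with controlled
curvature. A \v{C}ech--Dolbeault descent based on the Bochner--Kodaira--Nakano
inequality then gives a global lift. Bruce and Dor-On \cite{BruceDorOn} work in
Fock space and argue by contradiction. From translated singular vectors they
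extract a limiting ideal and a nonzero entire function. They exclude this
function by a Gaussian uniqueness theorem, proved by induction on the number of
variables with the help of H\"ormander's division theorem. Both papers pass from
ideals to modules by adjoining variables. In \cite{DFT2} the two methods are
combined to treat nonhomogeneous submodules.

The proof below shares one ingredient with these papers, a compactness argument
for Gr\"obner bases (Lemma~\ref{lem:basis}). It replaces the remaining
constructions by a Neumann series and an integration by parts, and it applies
directly to modules.

We record the sources of the ideas we use. Working in Fock space, and placing
all translates of $M$ in a product of Grassmannians, follows \cite{BruceDorOn}.
Lemma~\ref{lem:basis} adapts the argument of \cite[Section~5]{DFT}, in which
weights make the leading monomials dominant and a dimension count gives
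surjectivity. That argument has antecedents in
\cite{Galligo,HauserMueller,Shalit}. The contraction of the Koszul complex of a
monomial module and the perturbation of a contraction are standard devices of
homological algebra. The operator $\nabla$ and the weight $e^\theta$ of
Section~\ref{sec:formula} come from the weighted integral formulas of Berndtsson
and Andersson \cite{BerndtssonAndersson,AnderssonI}, which were applied to
division problems in \cite{Berndtsson,AnderssonII}. The finite iteration in that
section is a form of H\"ormander's Koszul argument \cite{Hormander}, a version of
which also appears in \cite{DFT}. Our contribution is to construct contractions
with values in $M$ that are uniform in the base point, and to insert them in the
Gaussian formula.

\subsection{The proof in three steps}
In Theorems~\ref{thm:homotopy}--\ref{thm:derivative}, $M$ is any submodule of
$R^r$, homogeneous or not. We write $M_{\le k}$ for its elements of degree at
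most $k$.

\subsubsection{Step 1: Contracting the Koszul complex at every point}
Let $v_1,\ldots,v_r$ be the standard basis of $\C^r$, and let $\Lambda$ be the
exterior algebra on $e_1,\ldots,e_m$, with its usual basis $(e_I)$. Put
\[
 K=M\otimes\Lambda,\qquad
 K_k=\bigoplus_{q=0}^mM_{\le k-q}\otimes\Lambda^q,\qquad
 \iota_b=\sum_{j=1}^m(z_j-b_j)\frac{\partial}{\partial e_j}\quad(b\in\C^m).
\]
Here $\partial/\partial e_j$ is contraction, so $\iota_b$ is the Koszul
differential at $b$. It satisfies $\iota_b^2=0$ and preserves each of the
finite-dimensional spaces $K_k$. For $s\ge1$ we measure
$\kappa\in R^r\otimes\Lambda$ by its Taylor coefficients at $b$:
\[
 |\kappa|_{b,s}=\sum_{\alpha,i,I}|c_{\alpha,i,I}|\,s^{|\alpha|},
 \qquad\text{where}\quad
 \kappa=\sum_{\alpha,i,I}c_{\alpha,i,I}(z-b)^\alpha v_ie_I.
\]
A family of operators preserving every $K_k$ is called smooth, or holomorphic,
if its restriction to each $K_k$ is so.

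\begin{mainthm}[Uniform Koszul homotopies]\label{thm:homotopy}
For every $s\ge1$ there are constants $t\ge s$, $C$, $D$ and a smooth family
$(h_b)_{b\in\C^m}$ of linear operators on $K$, raising exterior degree by one
and preserving every $K_k$, such that for all $b\in\C^m$ and $\kappa\in K$,
\[
 \kappa-\iota_bh_b\kappa-h_b\iota_b\kappa\in K_D,\qquad
 |h_b\kappa|_{b,s}
 +\sum_{j=1}^m\Bigl|\frac{\partial h_b}{\partial\bar b_j}\kappa\Bigr|_{b,s}
 \le C|\kappa|_{b,t}.
\]
\end{mainthm}

For a monomial module one can write down a contraction. In suitable weighted
norms, every translate of $M$ is a small perturbation of one of finitely many
monomial modules, and the contraction survives the perturbation.

\subsubsection{Step 2: A reproducing formula inside the submodule}
Let $dV$ be Lebesgue measure on $\C^m$, and put
$d\mu(b)=\pi^{-m}e^{-|b|^2}dV(b)$ and $\langle z,b\rangle=\sum_jz_j\bar b_j$.
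The Fock space $\cF$ consists of the entire $\C^r$-valued functions in
$L^2(\mu)$. The vectors $z^\alpha v_i$ form an orthogonal basis of $\cF$, with
squared norms $\alpha!$, and $e^{\langle z,b\rangle}$ is the reproducing kernel.
The adjoint of multiplication by $z_j$ is $\partial_j=\partial/\partial z_j$.

The usual reproducing formula has integrand $f(b)e^{\langle z,b\rangle}$, and so
loses the information that $f\in M$. The next formula retains it.

\begin{mainthm}[Reproducing formula with values in $M$]\label{thm:formula}
There are constants $C$ and $D$ with the following property. For every $f\in M$
there is a smooth map $b\mapsto p_b$ from $\C^m$ to $M_{\le D}$, of polynomial
growth, such that
\[
 f(z)=\int p_b(z)\,e^{\langle z,b\rangle}\,d\mu(b),\qquad
 \int|p_b|_{b,1}^2\,d\mu(b)\le C\|f\|_{\cF}^2.
\]
\end{mainthm}

We start from the trivial identity
$f(z)=\int f(z)e^{\langle z,b\rangle}d\mu(b)$ and modify the integrand by exact
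terms. Theorem~\ref{thm:homotopy} supplies the terms that lower its degree.

\subsubsection{Step 3: Differentiating the formula}
When $\partial_j$ falls on $e^{\langle z,b\rangle}$, the integrand stays in the
closure of $M$. When it falls on $p_b$, it costs only the bounded factor $D$.
This gives the following estimate.

\begin{mainthm}[Derivatives modulo $M$]\label{thm:derivative}
There is a constant $C$ such that
\[
 \dist_{\cF}(\partial_jf,M)\le C\|f\|_{\cF}\qquad(f\in M,\ 1\le j\le m).
\]
\end{mainthm}

On $H_n$ the Fock inner product is $n!$ times the Drury--Arveson one, so for
homogeneous $M$ this estimate is a restatement of \eqref{eq:defect}.

Section~\ref{sec:operators} reduces Theorem~\ref{thm:main} to \eqref{eq:defect}.
The three steps occupy Sections~\ref{sec:homotopy}--\ref{sec:completion}, and
Section~\ref{sec:remarks} comments on the constants.

\medskip
\noindent\textbf{Notation.} Inner products are linear in the first variable, and
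$|b|_\infty=\max_j|b_j|$. In Theorems~\ref{thm:homotopy}--\ref{thm:derivative}
and their proofs, the constants $C$, $D$, $t$ depend only on $m$, $r$, the
function $k\mapsto\dim M_{\le k}$, and the parameter $s$ when it occurs. The
value of $C$ may change from line to line.

\section{Graded quotients and the defect square}\label{sec:operators}

This section contains the standard operator theory needed for
Theorem~\ref{thm:main}; compare \cite{Shalit,BruceDorOn,DFT}. Here $M$ is
homogeneous.

\subsection{Compression identities}
The monomial norms show that $\|Z_j\|\le1$ and that $Z_j^*=\partial_j/(n+1)$ on
$H_{n+1}$. By the product rule, $(n+1)Z_i^*Z_j=\delta_{ij}I+nZ_jZ_i^*$ on $H_n$.
Hence
\begin{equation}\label{eq:ambient}
 \|[Z_i^*,Z_j]|_{H_n}\|
 =\frac{\|(\delta_{ij}I-Z_jZ_i^*)|_{H_n}\|}{n+1}\le\frac2{n+1}.
\end{equation}
On $\cM\oplus Q$ the operator $Z_j$ has the matrix
$\bigl(\begin{smallmatrix}V_j&B_j\\0&S_j\end{smallmatrix}\bigr)$. Block
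multiplication gives $[P_{\cM},Z_j]=B_jP_Q$ and
\begin{equation}\label{eq:compression}
 [S_i^*,S_j]=P_Q[Z_i^*,Z_j]|_Q-B_i^*B_j,\qquad
 [V_i^*,V_j]=P_{\cM}[Z_i^*,Z_j]|_{\cM}+B_jB_i^*.
\end{equation}

\subsection{Counting singular values}
\begin{lemma}\label{lem:count}
Let $Y$ be a bounded operator defined on an orthogonal sum
$\bigoplus_{n\ge0}G_n$, with the spaces $YG_n$ mutually orthogonal. Suppose that
$\dim G_n\le c(n+1)^{p-1}$ and $\|Y|_{G_n}\|\le c(n+1)^{-a}$, where $p\ge1$ and
$a,c>0$. Then $Y\in\cS_{p/a,\infty}$.
\end{lemma}
\begin{proof}
Replacing $Y$ by zero on all $G_l$ with $l\ge n$ changes it by at most
$c(n+1)^{-a}$ in norm, and leaves an operator of rank at most $cn^p$. So $Y$ is
compact, and $s_k(Y)\le c(n+1)^{-a}$ whenever $cn^p<k$. The largest such $n$
satisfies $c(n+1)^p\ge k$, which gives $s_k(Y)\le c(c/k)^{a/p}$.
\end{proof}

\begin{proposition}\label{prop:reduction}
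The estimate \eqref{eq:defect} implies the other assertions of
Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
By \eqref{eq:defect}, $B$ and each $B_j$ have norm at most
$(C_M/(n+1))^{1/2}$ on $Q_n$. Then \eqref{eq:ambient} and
\eqref{eq:compression} give \eqref{eq:commutator} with $C_M'=2+C_M$, as well as
$\|[V_i^*,V_j]|_{M_n}\|\le(2+2C_M)/(n+1)$. Since $\dim M_n\le r(n+1)^{m-1}$,
Lemma~\ref{lem:count} shows that $[V_i^*,V_j]\in\cS_{m,\infty}$.

We have $\dim Q_n=\dim T_n$. If $T$ is finite dimensional, so is $Q$, and the
finite-rank assertions follow. Otherwise Hilbert's theorem
\cite[Theorem~4.1.3]{BrunsHerzog} says that $\delta\ge1$ and that $\dim T_n$
agrees for large $n$ with a polynomial of degree $\delta-1$. Apply
Lemma~\ref{lem:count} with $G_n=Q_n$ and $p=\delta$, taking $a=1$ for
$[S_i^*,S_j]$ and $a=1/2$ for $B$ and $B_j$. Finally, $[P_{\cM},Z_j]$ has the
same nonzero singular values as $B_j$.
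\end{proof}

\section{Step 1: Uniform Koszul homotopies}\label{sec:homotopy}

From now until the end of the proof of Theorem~\ref{thm:derivative}, $M$ is an
arbitrary submodule of $R^r$.

\subsection{Bases that are nearly monomial}
Let $\cW$ be the set of sequences $W=(W_k)_{k\ge0}$ of subspaces
$W_k\subset R^r_{\le k}$ satisfying
\[
 \dim W_k=\dim M_{\le k},\qquad W_k\subset W_{k+1},\qquad
 z_jW_k\subset W_{k+1}\quad(1\le j\le m).
\]
We put $W_\infty=\bigcup_kW_k$, and $W_k=0$ for $k<0$. The two inclusions are
closed conditions in a product of Grassmannians, so $\cW$ is compact.
Translation preserves degrees. Therefore, for every $a\in\C^m$, the spaces
$\{f(a+\cdot):f\in M_{\le k}\}$ form a point of $\cW$.

Positive weights $\rho_1,\ldots,\rho_m$ and $\tau_1,\ldots,\tau_r$ define a norm
on $R^r$ by
\[
 \Bigl\|\sum c_{\alpha,i}z^\alpha v_i\Bigr\|_\rho
 =\sum|c_{\alpha,i}|\,\rho^\alpha\tau_i .
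\]
We refer to the vectors $z^\alpha v_i$ as monomials.

\begin{lemma}\label{lem:basis}
Let $0<\eps<1$, $s\ge1$ and $W^0\in\cW$. There are a neighborhood $\cU$ of
$W^0$, an integer $d\ge1$, weights $\rho_j\ge s$ and $\tau_i\ge1$, and a point
$N\in\cW$ with every $N_k$ spanned by monomials, such that the following hold.
\begin{enumerate}
\item If $z^\alpha v_i\in N_k$ and $\alpha_j>d$, then
$z_j^{-1}z^\alpha v_i\in N_{k-1}$.
\item For each $W\in\cU$ there is a linear bijection $U:N_\infty\to W_\infty$
with $UN_k=W_k$ for all $k$ and $\|Ux-x\|_\rho\le\eps\|x\|_\rho$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the monomials $z^\alpha v_i$ lexicographically by
$(i,\alpha_m,\ldots,\alpha_1)$. Let $N_k$ be the span of the leading monomials
of the nonzero elements of $W_k^0$. Gaussian elimination gives
$\dim N_k=\dim W^0_k$. Multiplication by $z_j$ respects the order, so $N\in\cW$.

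The monomials $z_0^{k-|\alpha|}z^\alpha v_i$, with $k\ge0$ and
$z^\alpha v_i\in N_k$, span a submodule of $\C[z_0,\ldots,z_m]^r$. By Hilbert's
basis theorem, those of degree at most some $d\ge1$ generate it. Thus every
monomial of $N_k$ can be written as
\begin{equation}\label{eq:generation}
 z^\gamma y,\qquad\text{with $y$ a monomial of $N_l$},\quad
 l\le d,\quad l+|\gamma|\le k.
\end{equation}
If the exponent of $z_j$ in $z^\gamma y$ exceeds $d$, then $\gamma_j\ge1$,
because $\deg y\le d$. This proves (i).

For $\lambda\ge s$ put $\rho_j=\lambda^{(d+1)^{j-1}}$ and
$\tau_i=\lambda^{i(d+1)^m}$. Comparing expansions in base $d+1$, we see that
monomials $y'<y$ of degree at most $d$ satisfy
$\|y'\|_\rho\le\lambda^{-1}\|y\|_\rho$. For each $l\le d$ and each monomial
$y\in N_l$, the space $W_l^0$ contains a vector equal to $y$ plus a combination
of smaller monomials. There are finitely many such pairs $(l,y)$. Hence we can
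fix $\lambda$ so large that, for all of them,
\begin{equation}\label{eq:near}
 \dist_\rho(y,W_l)<\eps\|y\|_\rho
\end{equation}
holds at $W=W^0$. These finitely many strict inequalities define an open
neighborhood $\cU$ of $W^0$.

Let $W\in\cU$. Multiplication by $z^\gamma$ maps $W_l$ into $W_{l+|\gamma|}$ and
multiplies norms by $\rho^\gamma$. By \eqref{eq:generation}, the inequality
\eqref{eq:near} therefore holds for every $l$ and every monomial $y\in N_l$.
Given a monomial $y\in N_\infty$, take the least $l$ with $y\in N_l$, and choose
$Uy\in W_l$ with $\|Uy-y\|_\rho\le\eps\|y\|_\rho$. Extend $U$ linearly. Since
the norm is a weighted $\ell^1$ norm, $\|Ux-x\|_\rho\le\eps\|x\|_\rho$ for all
$x\in N_\infty$. In particular $U$ is injective. It maps $N_k$ into $W_k$, and
these spaces have the same dimension, so $UN_k=W_k$.
\end{proof}

\subsection{A homotopy near each point}
\begin{lemma}\label{lem:local}
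For every $s\ge1$ there are $t\ge s$, $C$ and $D$ with the following property.
For each $a\in\C^m$ there is a family of linear operators $h_{a,b}$ on $K$,
holomorphic in $b$ on the polydisc $|b-a|_\infty<1$, which raise exterior degree
by one, preserve every $K_k$, and satisfy
\[
 (1-\iota_bh_{a,b}-h_{a,b}\iota_b)K\subset K_D,\qquad
 |h_{a,b}\kappa|_{a,s}\le C|\kappa|_{a,t}.
\]
\end{lemma}
\begin{proof}
Put $\eps=1/(16m)$, and apply Lemma~\ref{lem:basis} at each point of $\cW$ with
$\max(s,1/\eps)$ in place of $s$. Finitely many of the neighborhoods $\cU$ cover
$\cW$. Replacing $M$ by a translate, which does not change $\cW$, we may assume
that $a=0$. The point $W=(M_{\le k})_k$ lies in one of the chosen neighborhoods;
let $d,\rho,\tau,N$ be the corresponding data and $U$ the bijection. The
constants below depend only on $d,\rho,\tau,N$, so we may take their maxima over
the finite cover.

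Put $L=N_\infty\otimes\Lambda$ and $L_k=\bigoplus_qN_{k-q}\otimes\Lambda^q$.
Acting on coefficients, $U$ maps $L_k$ onto $K_k$. Give the monomial
$z^\alpha v_ie_I$ the multidegree $\nu=\alpha+\mathbf 1_I$ and the weight
$\rho^\nu\tau_i$. This extends $\|\cdot\|_\rho$ to a weighted $\ell^1$ norm on
$R^r\otimes\Lambda$, which we use for all operator norms in this proof. We have
\[
 \|U-1\|\le\eps,\qquad \|\iota_0\|\le m,\qquad
 \|\iota_b-\iota_0\|\le\sum_j|b_j|/\rho_j\le m\eps\quad(|b|_\infty<1).
\]

\emph{The monomial complex.} We define operators $h$ and $\Pi$ on $L$. Let
$x=z^\alpha v_ie_I\in L$ have multidegree $\nu$. If $\nu_j\le d$ for all $j$,
put $hx=0$ and $\Pi x=x$. Otherwise let $j$ be the first index with $\nu_j>d$,
and put
\[
 hx=z_j^{-1}e_j\wedge x,\qquad\Pi x=0.
\]
If $j\in I$, then $hx=0$. If $j\notin I$, then $\alpha_j>d$ and
Lemma~\ref{lem:basis}(i) applies. So $h$ is well defined, preserves every $L_k$,
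and has norm at most one. The operators $h$ and $\iota_0$ preserve multidegree,
and $\iota_0(e_j\wedge x)+e_j\wedge\iota_0x=z_jx$. Hence
\begin{equation}\label{eq:monomial}
 \iota_0h+h\iota_0+\Pi=1\quad\text{on }L.
\end{equation}
The projection $\Pi$ preserves every $L_k$ and has finite rank. Choose $D$ with
$\Pi L\subset L_D$.

\emph{The perturbation.} The operator $\iota_b'=U^{-1}\iota_bU$ on $L$ has
square zero and preserves every $L_k$. The identity
\[
 U(\iota_b'-\iota_0)=(\iota_b-\iota_0)U+\iota_0(U-1)-(U-1)\iota_0
\]
gives $\|\iota_b'-\iota_0\|\le m\eps(3+\eps)/(1-\eps)\le4m\eps=1/4$. By
\eqref{eq:monomial}, the operator
\[
 E_b=\iota_b'h+h\iota_b'+\Pi
\]
satisfies $\|E_b-1\|\le1/2$. It preserves exterior degree and each
finite-dimensional space $L_k$. Summing the Neumann series on each $L_k$, we
obtain an inverse with the same two properties, holomorphic in $b$ and of norm
at most $2$.

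All these operators act on the quotient $L/L_D$, where $\Pi=0$. There
$E_b=\iota_b'h+h\iota_b'$ commutes with $\iota_b'$, and therefore
\[
 \iota_b'(hE_b^{-1})+(hE_b^{-1})\iota_b'=1\quad\text{on }L/L_D.
\]
Thus $h_{0,b}=UhE_b^{-1}U^{-1}$ has the required algebraic properties. Its norm
is at most $2(1+\eps)/(1-\eps)\le3$. The estimate follows because
$|\kappa|_{0,s}\le\|\kappa\|_\rho\le C|\kappa|_{0,t}$ with $t=\max_j\rho_j$.
\end{proof}

\subsection{Patching}
\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Apply Lemma~\ref{lem:local} with $s+1$ in place of $s$. The open unit polydiscs
centered at the points of the lattice $\Gamma=(\mathbb Z+\sqrt{-1}\,\mathbb Z)^m$
cover $\C^m$. Choose a smooth function $\chi$, compactly supported in the open
unit polydisc, with $\sum_{a\in\Gamma}\chi(b-a)=1$. Put
\[
 h_b=\sum_{a\in\Gamma}\chi(b-a)h_{a,b},\qquad\text{so that}\qquad
 \frac{\partial h_b}{\partial\bar b_j}
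 =\sum_{a\in\Gamma}\frac{\partial\chi}{\partial\bar b_j}(b-a)h_{a,b}.
\]
The algebraic properties of $h_{a,b}$ pass to $h_b$, since the coefficients sum
to one. At most $4^m$ terms are nonzero at any $b$. For $|a-b|_\infty\le1$, the
binomial theorem gives $|\kappa|_{b,s}\le|\kappa|_{a,s+1}$, and likewise with
$a$ and $b$ exchanged. Hence
\[
 |h_{a,b}\kappa|_{b,s}\le|h_{a,b}\kappa|_{a,s+1}
 \le C|\kappa|_{a,t}\le C|\kappa|_{b,t+1}.
\]
This proves the theorem, with $t+1$ in place of $t$.
\end{proof}

\section{Step 2: A reproducing formula inside the submodule}\label{sec:formula}

\subsection{Forms and a Gaussian integral}
Adjoin generators $\bar e_1,\ldots,\bar e_m$ that anticommute with one another
and with the $e_j$, and let $\bar\Lambda$ be their exterior algebra. One may
think of $e_j$ and $\bar e_j$ as $db_j$ and $d\bar b_j$. A \emph{form} is a
smooth function of $b\in\C^m$ with values in
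$K_k\otimes\bar\Lambda$, for some $k$. Thus it is a sum
$\eta=\sum_J\eta_J\wedge\bar e_J$ with $\eta_J(b)\in K_k$, and we put
$|\eta|_{b,s}=\sum_J|\eta_J(b)|_{b,s}$. We call $\eta$ \emph{tame} if it grows
at most polynomially in $b$. This is equivalent to polynomial growth of
$|\eta|_{b,s}$ for one, and hence every, $s\ge1$.

An operator on $K$ acts on forms through the coefficients $\eta_J$. With this
convention, $\iota_b$ and the operators $h_b$ of Theorem~\ref{thm:homotopy}
anticommute with left multiplication by $\bar e_j$. Put
\[
 \dbar=\sum_{j=1}^m\bar e_j\wedge\frac{\partial}{\partial\bar b_j},\qquad
 \nabla=\iota_b+\dbar.
\]
Then $\nabla$ is an odd derivation, and $\nabla^2=0$ because $\iota_b$ is
holomorphic in $b$. We call $\eta$ \emph{closed} if $\nabla\eta=0$. We use the
same notation for scalar forms, whose coefficients are functions of $z$ and $b$.
The ones we need are
\[
 \sigma=\sum_{j=1}^m\bar b_je_j,\qquad
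 \omega=\sum_{j=1}^m\bar e_j\wedge e_j,\qquad
 \theta=\nabla\sigma=\langle z-b,b\rangle+\omega.
\]
The form $\theta$ is even and closed, and hence so is
$e^\theta=e^{\langle z-b,b\rangle}e^\omega$.

Write $[\,\cdot\,]$ for the coefficient of the top-degree element
$\omega^m/m!$. For a tame form $\eta$ and $z\in\C^m$, define
\begin{equation}\label{eq:integral}
 \cI(\eta)(z)=\pi^{-m}\int[\eta\wedge e^\theta]\,dV(b)
 =\int[\eta(b)\wedge e^\omega](z)\,e^{\langle z,b\rangle}\,d\mu(b).
\end{equation}
Notice that $[\eta(b)\wedge e^\omega]$ is an element of $M$ for every $b$.

\begin{lemma}\label{lem:stokes}
\leavevmode
\begin{enumerate}
\item If $u$ and $\nabla u$ are tame, then $\cI(\nabla u)=0$.
\item Let $f\in M$, and let $\phi$ be a polynomial in one variable with
$\phi(0)=1$. Then $f\phi(\theta)$ is closed and tame, and
$\cI(f\phi(\theta))=f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $z$. We have $\nabla u\wedge e^\theta=\nabla(u\wedge e^\theta)$, and the
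image of $\iota_b$ has no component of top degree. Hence
\[
 [\nabla u\wedge e^\theta]=[\dbar(u\wedge e^\theta)]
 =\sum_j\frac{\partial u_j}{\partial\bar b_j},
\]
where each $u_j$ is, up to sign, a coefficient of $u\wedge e^\theta$. The factor
$e^{-|b|^2}$ in $e^\theta$ makes the $u_j$ and the displayed sum integrable.
Multiply by a smooth cutoff $\beta(b/\ell)$ with $\beta(0)=1$, integrate by
parts, and let $\ell\to\infty$. This proves (i).

For (ii), write $\phi(x)=1+x\psi(x)$. Then
$f\phi(\theta)=f+\nabla(f\sigma\wedge\psi(\theta))$, and $\nabla f=0$. All these
forms are polynomial in $b$ and $\bar b$, hence tame. By (i),
\[
 \cI(f\phi(\theta))(z)=\cI(f)(z)
 =f(z)\int e^{\langle z,b\rangle}\,d\mu(b)=f(z).\qedhere
\]
\end{proof}

\subsection{Lowering the degree}
\begin{lemma}\label{lem:lower}
There are $t$, $C$ and $D$ such that for every closed tame form $\eta$ there is
a tame form $\eta'$, with values in $K_D\otimes\bar\Lambda$, satisfying
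\[
 \cI(\eta')=\cI(\eta),\qquad
 |\eta'|_{b,1}\le C|\eta|_{b,t}\quad(b\in\C^m).
\]
\end{lemma}
\begin{proof}
Put $s_0=1$. For $q=0,\ldots,m$ in turn, apply Theorem~\ref{thm:homotopy} with
$s=s_q$. Call the resulting family $h^{(q)}$ and the resulting radius $s_{q+1}$.
Let $D$ be the largest of the $m+1$ degree bounds, and put $t=s_{m+1}$.

Fix $q$ and write $h=h^{(q)}$. For a closed tame form $\xi$ define the closed
form
\[
 G_q\xi=\xi-\nabla(h\xi).
\]
By the product rule and the equation $\dbar\xi=-\iota_b\xi$,
\begin{equation}\label{eq:G}
 G_q\xi=(1-\iota_bh_b-h_b\iota_b)\xi
 -\sum_{j=1}^m\bar e_j\wedge\frac{\partial h_b}{\partial\bar b_j}\xi.
\end{equation}
No derivative of $\xi$ occurs on the right. Since
$|\iota_b\kappa|_{b,s}\le ms|\kappa|_{b,s}$, Theorem~\ref{thm:homotopy} gives
\[
 |h\xi|_{b,s_q}+|G_q\xi|_{b,s_q}\le C|\xi|_{b,s_{q+1}}.
\]
Thus $h\xi$ and $G_q\xi$ are tame, and $\cI(G_q\xi)=\cI(\xi)$ by
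Lemma~\ref{lem:stokes}(i).

The first term of \eqref{eq:G} takes values in $K_D\otimes\bar\Lambda$. The
second raises the degree in the $\bar e_j$ by one, and
$\partial h_b/\partial\bar b_j$ preserves $K_D$. Consequently, if $\xi$ takes
values in
\[
 K_D\otimes\bar\Lambda+K\otimes\bar\Lambda^{\ge l},
\]
then $G_q\xi$ takes values in the same space with $l+1$ in place of $l$. As
$\bar\Lambda^{\ge m+1}=0$, the form $\eta'=G_0G_1\cdots G_m\eta$ has all the
required properties.
\end{proof}

\subsection{The norm estimate}
For $g\in R^r$ we regard $g(b)$ as a function of $b$ and put
$X_j=\partial/\partial b_j-\bar b_j$. These operators commute. The first
identity below is a case of the orthogonality relations for the Heisenberg group
\cite[Chapter~1]{Folland}.

\begin{lemma}\label{lem:fock}
For $g\in R^r$, $v\in\C^r$ and every multi-index $\alpha$,
\begin{gather}
 \|X^\alpha g\|_{L^2(\mu)}^2=\alpha!\,\|g\|_{\cF}^2,\label{eq:plancherel}\\
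 g(z)e^{-\langle z-b,b\rangle}
 =\sum_\gamma\frac{(X^\gamma g)(b)}{\gamma!}(z-b)^\gamma,\label{eq:taylor}\\
 \bigl\langle(z-b)^\alpha e^{\langle z,b\rangle}v,\,g\bigr\rangle_{\cF}
 =\bigl\langle v,(X^\alpha g)(b)\bigr\rangle_{\C^r}.\label{eq:pairing}
\end{gather}
\end{lemma}
\begin{proof}
On polynomials in $b$ and $\bar b$, integration by parts shows that the adjoint
of $X_j$ in $L^2(\mu)$ is $X_j^*=-\partial/\partial\bar b_j$. Thus
$[X_i^*,X_j]=\delta_{ij}$ and $X_j^*g=0$. It follows that
$(X^*)^\alpha X^\alpha g=\alpha!\,g$, which proves \eqref{eq:plancherel}.
Equation \eqref{eq:taylor} is Taylor's formula at $z=b$. For
\eqref{eq:pairing}, move each factor $z_j-b_j$ across the inner product, where
it becomes $\partial_j-\bar b_j$, and use the reproducing property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We may assume that $f\ne0$. Let $\phi_n(x)=\sum_{k\le n}(-x)^k/k!$ and
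$\eta_n=f\phi_n(\theta)$. Apply Lemma~\ref{lem:lower} to $\eta_n$, and put
\[
 p_b=[\eta_n'(b)\wedge e^\omega]\in M_{\le D}.
\]
By Lemma~\ref{lem:stokes}(ii) and \eqref{eq:integral}, this gives the required
representation of $f$ for every $n$. Since
$e^\omega=\prod_j(1+\bar e_j\wedge e_j)$, we also have
\begin{equation}\label{eq:pb}
 |p_b|_{b,1}\le|\eta_n'|_{b,1}\le C|\eta_n|_{b,t}.
\end{equation}
It remains to choose $n$.

The norm $|\cdot|_{b,t}$ makes sense for coefficients that are entire in $z$,
and it is submultiplicative. As $|\theta|_{b,t}=m+t\sum_j|b_j|$, we have
\[
 |\eta_n|_{b,t}\le|f|_{b,t}\exp\Bigl(m+t\sum_j|b_j|\Bigr),
\]
and the right side belongs to $L^2(\mu)$. For each $b$, the exponential series
and \eqref{eq:taylor} give
\[
 \lim_{n\to\infty}|\eta_n|_{b,t}=|fe^{-\theta}|_{b,t}
 =2^m\bigl|fe^{-\langle z-b,b\rangle}\bigr|_{b,t}
 \le2^m\sqrt r\sum_\gamma\frac{t^{|\gamma|}}{\gamma!}|(X^\gamma f)(b)|.
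\]
By dominated convergence, Minkowski's inequality and \eqref{eq:plancherel},
\[
 \lim_{n\to\infty}\Bigl(\int|\eta_n|_{b,t}^2\,d\mu(b)\Bigr)^{1/2}
 \le2^m\sqrt r\,\Bigl(\sum_\gamma\frac{t^{|\gamma|}}{\sqrt{\gamma!}}\Bigr)
 \|f\|_{\cF}.
\]
The series converges, and its sum depends only on $m$ and $t$. Choose $n$ so
that the $n$th term on the left is at most twice the right side. This $n$
depends on $f$, but the constants $t$, $C$, $D$ of Lemma~\ref{lem:lower} do not
depend on $n$. The theorem now follows from \eqref{eq:pb}.
\end{proof}

\section{Step 3: From Fock space to Drury--Arveson space}\label{sec:completion}

\subsection{The derivative estimate}
\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Represent $f\in M$ as in Theorem~\ref{thm:formula}. Differentiation under the
integral sign gives $\partial_jf=F+F'$, where
\[
 F=\int(\partial_jp_b)\,e^{\langle z,b\rangle}\,d\mu(b),\qquad
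 F'=\int\bar b_j\,p_b\,e^{\langle z,b\rangle}\,d\mu(b).
\]
Both integrals converge in $\cF$, because the norms of the integrands are
bounded by a polynomial in $|b|$ times $e^{|b|^2/2}$. For fixed $b$, the series
$\sum_kp_b\langle z,b\rangle^k/k!$ converges in $\cF$ and has its terms in $M$.
Hence $F'$ belongs to the closure of $M$ in $\cF$.

It remains to estimate $F$. Write
$\partial_jp_b=\sum_{|\alpha|<D}(z-b)^\alpha c_\alpha(b)$ with
$c_\alpha(b)\in\C^r$. Since $\deg p_b\le D$, we have
$|c_\alpha(b)|\le D|p_b|_{b,1}$, and so
$\|c_\alpha\|_{L^2(\mu)}\le C\|f\|_{\cF}$. For every $g\in R^r$, equations
\eqref{eq:pairing} and \eqref{eq:plancherel} give
\[
 |\langle F,g\rangle_{\cF}|
 =\Bigl|\sum_{|\alpha|<D}\int
   \bigl\langle c_\alpha(b),(X^\alpha g)(b)\bigr\rangle\,d\mu(b)\Bigr|
 \le C\sum_{|\alpha|<D}\sqrt{\alpha!}\;\|f\|_{\cF}\|g\|_{\cF}.
\]
Polynomials are dense in $\cF$, so
$\dist_{\cF}(\partial_jf,M)\le\|F\|_{\cF}\le C\|f\|_{\cF}$.
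\end{proof}

\subsection{The defect bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be homogeneous. The numbers $\dim M_{\le k}$ are then determined by $m$,
$r$ and the Hilbert function of $T$, so the constant $C$ of
Theorem~\ref{thm:derivative} depends only on these data.

The spaces $H_n$ are mutually orthogonal in $\cF$, and
$\langle\cdot,\cdot\rangle_{\cF}=n!\,\langle\cdot,\cdot\rangle_{\DA}$ on $H_n$.
Hence each $g\in Q_n$ is orthogonal to $M$ in $\cF$. For $f\in M_{n+1}$,
Theorem~\ref{thm:derivative} gives
\[
 |\langle B_{j,n}g,f\rangle_{\DA}|
 =\frac{|\langle g,\partial_jf\rangle_{\cF}|}{(n+1)!}
 \le\frac{C\|g\|_{\cF}\|f\|_{\cF}}{(n+1)!}
 =\frac{C}{\sqrt{n+1}}\|g\|_{\DA}\|f\|_{\DA}.
\]
Thus $\|B_{j,n}\|^2\le C^2/(n+1)$, and \eqref{eq:defect} holds with $C_M=mC^2$.
Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\section{The constants and the role of the grading}\label{sec:remarks}

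The constant in \eqref{eq:defect} cannot be chosen to depend on $m$ and $r$
alone, and the order of decay cannot be improved.

\begin{example}
Let $m\ge2$, $r=1$ and $M=(z_1^k)$ with $k\ge1$. For $n\ge k-1$ the monomial
$g=z_1^{k-1}z_2^{n+1-k}$ lies in $Q_n$, and $z_1g\in M$. Therefore
\[
 \|A_n\|\ge\frac{\|z_1g\|_{\DA}^2}{\|g\|_{\DA}^2}=\frac{k}{n+1}.
\]
\end{example}

\begin{remark}
The proof gives no explicit value for $C_M$, because it relies on a finite cover
of $\cW$. It is important there that a point of $\cW$ is a filtration, and not
just a module. For $M=(z)\subset\C[z]$, the translated spaces $(z+a)R_{\le k-1}$
tend to $R_{\le k-1}$ as $a\to\infty$. Their limit is the unit ideal with a
shifted filtration, and the shift is what preserves the dimensions used in
Lemma~\ref{lem:basis}.
\end{remark}

\begin{remark}
Homogeneity enters only in Section~\ref{sec:operators} and in the final change
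of norm. Theorem~\ref{thm:derivative} holds for every polynomial submodule, but
without the grading the Fock and Drury--Arveson projections are no longer
related by a scalar change of norm in each degree. We make no claim about the
ungraded Drury--Arveson problem, which is treated in \cite{DFT2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AnderssonI}
M.~Andersson, \emph{Integral representation with weights I},
Math. Ann. \textbf{326} (2003), 1--18.

\bibitem{AnderssonII}
M.~Andersson, \emph{Integral representation with weights II, division and
interpolation}, Math. Z. \textbf{254} (2006), 315--332.

\bibitem{Arveson1998}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator
theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{Arveson2005}
W.~Arveson, \emph{$p$-summable commutators in dimension $d$},
J. Operator Theory \textbf{54} (2005), 101--117.

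\bibitem{Berndtsson}
B.~Berndtsson, \emph{A formula for interpolation and division in $\C^n$},
Math. Ann. \textbf{263} (1983), 399--418.

\bibitem{BerndtssonAndersson}
B.~Berndtsson and M.~Andersson, \emph{Henkin--Ramirez formulas with weight
factors}, Ann. Inst. Fourier \textbf{32} (1982), no.~3, 91--110.

\bibitem{BruceDorOn}
C.~Bruce and A.~Dor-On, \emph{A proof of the Arveson--Douglas conjecture},
preprint (2026), arXiv:2611.37464.

\bibitem{BrunsHerzog}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed.,
Cambridge University Press, 1998.

\bibitem{DFT}
L.~Ding, X.~Fang and X.~Tang, \emph{The homogeneous Arveson--Douglas theorem},
preprint (2026), arXiv:2611.41335.

\bibitem{DFT2}
L.~Ding, X.~Fang and X.~Tang, \emph{Essential normality and Schatten estimates
for polynomial submodules of the Drury--Arveson shift}, preprint (2026),
arXiv:2612.05981.

\bibitem{Douglas}
R.~G. Douglas, \emph{A new kind of index theorem}, in: Analysis, geometry and
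topology of elliptic operators, World Scientific, 2006, 369--382.

\bibitem{EnglisEschmeier}
M.~Engli\v{s} and J.~Eschmeier, \emph{Geometric Arveson--Douglas conjecture},
Adv. Math. \textbf{274} (2015), 606--630.

\bibitem{Eschmeier}
J.~Eschmeier, \emph{Essential normality of homogeneous submodules},
Integral Equations Operator Theory \textbf{69} (2011), 171--182.

\bibitem{Folland}
G.~B. Folland, \emph{Harmonic analysis in phase space},
Princeton University Press, 1989.

\bibitem{Galligo}
A.~Galligo, \emph{Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie
analytique locale}, Ann. Inst. Fourier \textbf{29} (1979), no.~2, 107--184.

\bibitem{GuoWang}
K.~Guo and K.~Wang, \emph{Essentially normal Hilbert modules and $K$-homology},
Math. Ann. \textbf{340} (2008), 907--934.

\bibitem{GuoYiWang}
K.~Guo and Y.~Wang, \emph{A survey on the Arveson--Douglas conjecture}, in:
Operator theory, operator algebras and their interactions with geometry and
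topology, Oper. Theory Adv. Appl. \textbf{278}, Birkh\"auser, 2020.

\bibitem{HauserMueller}
H.~Hauser and G.~M\"uller, \emph{A rank theorem for analytic maps between power
series spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{80} (1994),
95--115.

\bibitem{Hormander}
L.~H\"ormander, \emph{Generators for some rings of analytic functions},
Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{Shalit}
O.~M. Shalit, \emph{Stable polynomial division and essential normality of graded
Hilbert modules}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 273--289.

\end{thebibliography}
\end{document}
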